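# Normalisers of primitive groups in polynomial time and of transitive groups in quasipolynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the normaliser in $S_n$ of any primitive permutation group can be computed in polynomial time, and that of any transitive group in time $n^{\frac12\log n+O(1)}$. The previous bounds were $2^{O(\log^3 n)}$ and $2^{O(n)}$ respectively. The same bounds hold for testing conjugacy in $S_n$. For an arbitrary $H\le S_n$, we show that $N_H(G)$ can be computed in time $2^{O(\log^3 n)}$ whenever $G$ has $O(\log n)$ orbits.

## 1. Introduction

The *normaliser problem* asks for generators of $N_H(G)$, given generators of $G,H\le S_n$. Throughout, logarithms are to base 2 and algorithms are deterministic.

### Previous results

* For arbitrary $G$ and $H$, the best known bound is $2^{O(n)}$, due to Wiebking [Wi]. To our knowledge this was also the best bound for transitive $G$, even with $H=S_n$.
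* Luks and Miyazaki [LM] solve the problem in polynomial time when the nonabelian composition factors of $H$ have bounded order.
* Roney-Dougal and Siccha [RS] obtain $2^{O(\log^3 n)}$ for primitive $G$, both for $H=S_n$ and for arbitrary $H$. They leave imprimitive groups open.
* Chang and Roney-Dougal [CR] extend that bound to the case where $N_{S_n}(G)$ is primitive.
* Siccha [Si] computes $N_{S_n}(G)$ in polynomial time when $G$ is primitive with non-regular socle. This excludes the affine and twisted wreath types.

### New results

For $G\le \mathrm{Sym}(\Omega)$ and $G'\le\mathrm{Sym}(\Omega')$ of degree $n$, put
$$\mathrm{Con}(G,G')=\{\text{bijections }x:\Omega\to\Omega' \mid x^{-1}Gx=G'\},\qquad N(G)=\mathrm{Con}(G,G).$$
So $N(G)$ is the normaliser of $G$ in $\mathrm{Sym}(\Omega)$, and $\mathrm{Con}(G,G')$ is either empty or a coset $N(G)x$.

**Theorem 1.** *If $G$ is primitive, then $N(G)$ and $\mathrm{Con}(G,G')$ can be computed in polynomial time.*

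For transitive $G$, let $\mu(G)$ be the number of maximal chains of blocks containing a given point.

**Theorem 2.** *If $G$ is transitive, then $N(G)$ and $\mathrm{Con}(G,G')$ can be computed in time*
$$\mu(G)\,n^{O(1)}\le n^{\frac12\log n+O(1)}.$$

**Theorem 3.** *If $G$ has $k$ orbits, then $N(G)$ and $\mathrm{Con}(G,G')$ can be computed in time $n^{O(k\log n)}$.*

Let $I(n)$ be the time needed to intersect two subgroups of $S_n$. Intersection reduces to string isomorphism [Lu1], so $I(n)\le 2^{O(\log^3 n)}$ by Babai [Ba] and Helfgott [He]. Since $N_H(G)=H\cap N(G)$, we obtain the following.

**Corollary 4.** *Let $G,H\le S_n$. Then $N_H(G)$ can be computed in time $I(n)+n^{O(1)}$ if $G$ is primitive, and in time $I(n)+n^{O(k\log n)}$ if $G$ has $k$ orbits. In particular, it can be computed in time $2^{O(\log^3 n)}$ whenever $G$ has $O(\log n)$ orbits.*

A recent preprint of Hajiaghayi and JafariRaviz [HJ] gives $I(n)\le 2^{O(\log^2 n)}$. With that bound, Corollary 4 gives $2^{O(\log^2 n)}$ for every transitive $G$ and every $H$. Nothing else in this paper depends on [HJ].

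A nontrivial normal subgroup of a primitive group is transitive, so these results contain the main theorems of both [RS] and [CR].

Two examples show what further improvements would entail.

* If $G$ is regular, then a point stabiliser in $N(G)$ is $\mathrm{Aut}(G)$. A bound $n^{o(\log n)}$ in Theorem 2 would therefore compute the automorphism group of any group of order $n$ from its multiplication table in that time. This is open.
* Let $G$ be $S_m$ acting on unordered pairs, with $m\ge7$. Then $G$ is primitive and $N(G)=G$. If $H$ consists of all permutations of the pairs that preserve the edge set of a graph, then $N_H(G)$ is the automorphism group of that graph. Extending Theorem 1 to arbitrary $H$ would therefore put graph isomorphism in P.

### Method

The main new tool is a polynomial-time procedure that lifts conjugating maps through a block system (Proposition 4.1). It places no restriction on the composition factors of $G$. Instead, two Frattini arguments with Sylow 2-subgroups move the search into soluble groups, where [LM] applies. We use it both for transitive groups and, with Clifford theory, for affine primitive groups.

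Several ideas come from earlier work. The algorithmic use of the Frattini argument follows Kantor and Luks [KL]. Babai, Codenotti and Qiao [BCQ] enumerate chains of block systems, and Luks [Lu2] shows that group isomorphism is in polynomial time once composition series are fixed. Guralnick, Maróti and Pyber [GMP] show that $N(G)/G$ is strongly restricted when $G$ is transitive. Applying Wiebking's algorithm on $O(\log n)$ points is Siccha's idea [Si]. Our results depend on the classification of finite simple groups through the results quoted in Section 2.

## 2. Conventions and quoted results

Maps act on the right, and $g^x=x^{-1}gx$. A prime always marks an object attached to the second group $G'$, never a derived subgroup. We write $G_\Delta$ for a setwise stabiliser. For a set $X$ of bijections, put $\mathrm{Con}_X(G,G')=X\cap\mathrm{Con}(G,G')$.

Groups are given by generators, and homomorphisms by images of generators. Generating sets are reduced to size $O(n^2)$ after every step. We omit the polynomial cost of doing this for the input.

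To *compute* a set that is empty or a coset $Jx$ means to decide which, and in the second case to find $x$ and generators of $J$. If $Jx$ is a union of known cosets $J_ix_i$, then $J$ is generated by the $J_i$ and the elements $x_ix_1^{-1}$. Likewise, to compute $\mathrm{Con}(G,G')$ it suffices to find subcosets of it whose union meets every coset $Gx$ in it: we then add the generators of $G$.

We use the following algorithms.

**(A1)** [Lu1, Se] The following take polynomial time:

* orders, orbits, minimal blocks, point stabilisers, and the subcoset of a coset that maps one given point to another;
* membership testing, with a straight-line program in the given generators;
* testing whether a map on generators defines a homomorphism, and finding kernels, images and preimages;
* commutator subgroups, centralisers in the symmetric group, and centralisers of normal subgroups.

A transversal of a subgroup can be listed in time polynomial in $n$ and the index.

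**(A2)** [Ka1, Ka2] In polynomial time one can find a Sylow $p$-subgroup containing a given $p$-subgroup, and an element conjugating one Sylow $p$-subgroup to another. One can also compute $N_U(S)$ in polynomial time when $S$ is a Sylow subgroup of a normal subgroup of $U$.

**(A3)** [LM] If $R\le\mathrm{Sym}(\Omega)$ is soluble and $G,G'\le\mathrm{Sym}(\Omega)$ are arbitrary, then $N_R(G)$ and $\mathrm{Con}_R(G,G')$ can be computed in polynomial time.

The second assertion follows from the first. Compute the normaliser of $G\times G'$ in $R\wr C_2$, acting on two copies of $\Omega$, and look for an element swapping the copies.

**(A4)** [KL] In polynomial time one can compute the Fitting subgroup $F(G)$, the socle of a quotient of a permutation group, and the nonabelian simple factors of that socle.

Hence one can compute the components (subnormal quasisimple subgroups) of $G$ and their product $E(G)$. The components are the derived subgroups of the preimages of the simple factors of the socle of $C_G(F(G))/Z(F(G))$.

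**(A5)** Given nonabelian simple groups $T,T'$ of degree at most $n$, one can list representatives of the isomorphisms $T\to T'$ modulo inner automorphisms in polynomial time.

This is a standard consequence of Kantor's recognition algorithm [Ka1, KLM]; compare the proof of [LM, Corollary 3.24]. If $|T|<n^9$, one tries all images of a generating pair. Otherwise $T$ is alternating or classical, and the recognition algorithm constructs its natural permutation or projective representation. An isomorphism is then obtained by matching points or standard bases, and the outer automorphisms are explicit.

**(A6)** [Wi] For arbitrary groups of degree $n$, $\mathrm{Con}(G,G')$ can be computed in time $2^{O(n)}$.

We also use the following bounds, in which $c$ is an absolute constant.

**(B1)** [GMP] If $G$ has degree $n$, then $|N(G):G|\le cn$ when $G$ is primitive, and $|N(G):G|\le c^n$ when $G$ is transitive.

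**(B2)** [GMP, Lemma 7.7] If a nonabelian simple group $T$ acts faithfully on $m$ points, then $|\mathrm{Out}(T)|\le3\log m$.

**(B3)** (O'Nan–Scott theorem; see [DM, Chapter 4].) A primitive group of degree $n$ has at most two minimal normal subgroups, and they are transitive. If one is abelian, then it is regular and is the only one. If one is $T^\ell$ with $T$ nonabelian simple of minimal faithful degree $m$, then $m^\ell\le n^2$.

Finally, we record a standard consequence of (A1).

**Lemma 2.1.** *Given $M\trianglelefteq G\le\mathrm{Sym}(\Omega)$ and $\alpha\in\mathrm{Aut}(M)$, the set of elements of $G$ inducing $\alpha$ can be computed in polynomial time.*

*Proof.* First find $y\in\mathrm{Sym}(\Omega)$ inducing $\alpha$, if there is one. This is done by matching the orbits of $M$, since on each orbit $y$ is determined by the image of one point.

Let $Z=C_{\mathrm{Sym}(\Omega)}(M)$, which $G$ normalises. We want $Zy\cap G$, which is empty unless $y\in ZG$. If $y\in ZG$, write $y$ as a straight-line program in the generators of $Z$ and $G$. Evaluating it with the generators of $Z$ replaced by $1$ gives an element $g\in Zy\cap G$. The answer is $C_G(M)g$. ∎

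## 3. Moving the search into a soluble group

Call a subgroup $G\le L$ *tight in $L$* if a Sylow 2-subgroup of $G$ lies in exactly one Sylow 2-subgroup of $L$. This does not depend on which Sylow 2-subgroup of $G$ is chosen.

**Lemma 3.1.**

(a) *A subdirect product $G$ of $L=L_1\times\dots\times L_k$ is tight in $L$.*

(b) *If $L=GB$ with $B\trianglelefteq L$, and $G\cap B$ is tight in $B$, then $G$ is tight in $L$.*

*Proof.* Let $S\le\widehat S$ be Sylow 2-subgroups of $G$ and $L$ respectively.

(a) The projection $S_i$ of $S$ to $L_i$ is a Sylow 2-subgroup of $L_i$. Since $\widehat S$ is a product of Sylow subgroups of the $L_i$, it equals $\prod_i S_i$.

(b) The group $\widehat S\cap B$ is a Sylow subgroup of $B$ containing the Sylow subgroup $S\cap B$ of $G\cap B$. It is therefore determined by $S$. Also $SB/B$ is a Sylow subgroup of $L/B$, so $\widehat S\le SB$. Hence $\widehat S=S(\widehat S\cap B)$. ∎

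**Lemma 3.2.** *Let $G\le L\trianglelefteq U\le\mathrm{Sym}(\Omega)$, with $G$ tight in $L$ and $U/L$ soluble. Then $N_U(G)/G$ is soluble. Given these groups, a bijection $z:\Omega\to\Omega'$ and a group $G'\le L^z$, one can compute $\mathrm{Con}_{Uz}(G,G')$ in polynomial time.*

*Proof.* Replacing $G'$ by $(G')^{z^{-1}}$, we may assume that $z=1$. Use (A2) to compute:

* Sylow 2-subgroups $S$ of $G$ and $S'$ of $G'$;
* Sylow 2-subgroups $\widehat S\ge S$ and $\widehat S'\ge S'$ of $L$;
* an element $y\in L$ with $\widehat S^{\,y}=\widehat S'$;
* the group $R=N_U(\widehat S)$.

The group $R\cap L=N_L(\widehat S)$ has a normal 2-subgroup of odd index, so it is soluble by the Feit–Thompson theorem. Since $R/(R\cap L)$ embeds in $U/L$, the group $R$ is soluble.

Let $x\in\mathrm{Con}_U(G,G')$. By Sylow's theorem there is $g\in G$ with $S^{gx}=S'$. Then $(\widehat S')^{(gx)^{-1}}$ is a Sylow 2-subgroup of $L$ containing $S$, so it equals $\widehat S$. Thus $gx\in Ry$, and
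$$\mathrm{Con}_U(G,G')=G\cdot\mathrm{Con}_R\big(G,(G')^{y^{-1}}\big)\cdot y.$$
The right side is computable by (A3). Taking $G'=G$, with the same Sylow subgroups and $y=1$, gives $N_U(G)=G\,N_R(G)$. So $N_U(G)/G$ is soluble. ∎

## 4. Lifting through a block system

Let $G\le\mathrm{Sym}(\Omega)$ permute the parts of a partition $\Sigma$ of $\Omega$ transitively. We do not assume that $G$ is transitive on $\Omega$. Fix $\Delta\in\Sigma$. Let $\bar G$ be the group induced on $\Sigma$, and let $P$ be the group induced by $G_\Delta$ on $\Delta$. Let $G',\Omega',\Sigma',\Delta',\bar G',P'$ be a second such configuration.

For a bijection $x:\Omega\to\Omega'$ taking $\Sigma$ to $\Sigma'$ and $\Delta$ to $\Delta'$, put
$$\rho(x)=(\bar x,\;x|_\Delta),$$
where $\bar x$ is the induced map on parts. We view $\rho(x)$ as a bijection $\Sigma\sqcup\Delta\to\Sigma'\sqcup\Delta'$. We use the same notation within either configuration. The map $\rho$ respects composition.

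**Proposition 4.1.** *Suppose we are given*

* *a group $R$ with $\bar G_\Delta\le R\le N(\bar G)_\Delta$ and $R/\bar G_\Delta$ soluble;*
* *a map $a\in\mathrm{Con}(\bar G,\bar G')$ with $\Delta^a=\Delta'$;*
* *a map $b\in\mathrm{Con}(P,P')$.*

*Put $W=\rho^{-1}(R\times P)\le\mathrm{Sym}(\Omega)$ and $X=\rho^{-1}(Ra\times Pb)$. Then $\mathrm{Con}_X(G,G')$ can be computed in polynomial time. It is empty or a coset of $J=N_W(G)$, and $J/G_\Delta$ is soluble.*

*Proof.* The set $X$ is a right coset of $W$, so $\mathrm{Con}_X(G,G')$ is empty or a right coset of $J$. Note that $J\cap G=G_\Delta$.

**Step 1: the block stabiliser.** Let $D=\rho(G_\Delta)$ and $D'=\rho(G'_{\Delta'})$. The group $D$ is subdirect in $\bar G_\Delta\times P$, which is normal in $R\times P$ with soluble quotient. Also $D'\le(\bar G_\Delta\times P)^{(a,b)}$. By Lemmas 3.1(a) and 3.2 we can compute
$$J_1=N_{R\times P}(D),\qquad \mathcal C_1=\mathrm{Con}_{Ra\times Pb}(D,D'),$$
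and $J_1/D$ is soluble.

**Step 2: enlarging the kernel.** Let $K$ be the kernel of $G$ on $\Sigma$, and let $K|_\Gamma$ be the group it induces on $\Gamma\in\Sigma$. Put
$$B=\prod_{\Gamma\in\Sigma}K|_\Gamma,\qquad L=GB,$$
and define $K',B',L'$ similarly. The group $G$ normalises $B$, and $B$ is the kernel of $L$ on $\Sigma$. Since $\rho(B)=1\times K|_\Delta=\rho(K)$, we have $\rho(L_\Delta)=D$. Put
$$J_2=N_W(L),\qquad\mathcal C_2=\mathrm{Con}_X(L,L').$$
The constructions are preserved by conjugation, so
$$J\le J_2,\qquad \rho(J_2)\le J_1,\qquad \mathrm{Con}_X(G,G')\subseteq\mathcal C_2,\qquad\rho(\mathcal C_2)\subseteq\mathcal C_1.$$

*Claim 1. Given $(r,u)\in\mathcal C_1$, one can construct $x\in\mathcal C_2$ with $\rho(x)=(r,u)$ in polynomial time.*

Note that $\bar G^r=\bar G'$. For each $\Gamma\in\Sigma$ choose $t_\Gamma\in G$ taking $\Delta$ to $\Gamma$, and choose $t'_\Gamma\in G'$ inducing $(\bar t_\Gamma)^r$ on $\Sigma'$. Take $t_\Delta=1$ and $t'_\Delta=1$. Define $x$ by
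$$x|_\Gamma=t_\Gamma^{-1}\,u\,t'_\Gamma:\ \Gamma\to\Gamma^r.$$
Then $\rho(x)=(r,u)$.

The elements of $D$ with trivial first coordinate form $1\times K|_\Delta$, and similarly for $D'$. Hence $(K|_\Delta)^u=K'|_{\Delta'}$. It follows that $(K|_\Gamma)^x=K'|_{\Gamma^r}$ for all $\Gamma$, so $B^x=B'$.

Now let $g\in G$, and choose $g'\in G'$ inducing $\bar g^{\,r}$. For $\Gamma\in\Sigma$ put $\Lambda=\Gamma^g$ and
$$h=t_\Gamma\,g\,t_\Lambda^{-1}\in G_\Delta,\qquad h'=t'_\Gamma\,g'\,(t'_\Lambda)^{-1}\in G'_{\Delta'}.$$
Both $\rho(h)^{(r,u)}$ and $\rho(h')$ lie in $D'$, and they have the same first coordinate. So $(h|_\Delta)^u=\kappa\,h'|_{\Delta'}$ for some $\kappa\in K'|_{\Delta'}$. On $\Gamma^r$ we therefore have
$$g^x=(t'_\Gamma)^{-1}(h|_\Delta)^u\,t'_\Lambda=\big((t'_\Gamma)^{-1}\kappa\,t'_\Gamma\big)\,g'.$$
The bracketed factor lies in $K'|_{\Gamma^r}$. As this holds for every $\Gamma$, we get $g^x\in B'g'$. Thus $L^x\le L'$. Equality holds because $|L|=|\bar G||B|=|\bar G'||B'|=|L'|$. This proves Claim 1.

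*Claim 2. The kernel of $\rho$ on $J_2$ lies in $B$.*

Let $x$ be in this kernel, let $\Gamma\in\Sigma$, and let $t\in G$ take $\Delta$ to $\Gamma$. The commutator $t^{-1}x^{-1}tx$ lies in $L$ and acts trivially on $\Sigma$, so it lies in $B$. Since $x|_\Delta=1$, the element $t^{-1}x^{-1}t$ acts trivially on $\Gamma$. Hence $x|_\Gamma\in K|_\Gamma$. This proves Claim 2.

Claim 1, applied with identical configurations and $a=b=1$, gives $\rho(J_2)=J_1$. By Claim 2, the subgroup $L_\Delta$ of $J_2$ contains the kernel. So $J_2$ is generated by $L_\Delta$ and lifts of the generators of $J_1$, and
$$J_2/L_\Delta\cong J_1/D$$
is soluble. If $\mathcal C_1$ is empty, then so is $\mathrm{Con}_X(G,G')$. Otherwise Claim 1 supplies $z$ with $\mathcal C_2=J_2z$.

**Step 3: returning to $G$.** Let $U=LJ_2$. Then $L\trianglelefteq U$, the quotient $U/L$ is soluble, and $U_\Delta=J_2$. The group $G\cap B=K$ is subdirect in $B$, so $G$ is tight in $L$ by Lemma 3.1.

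Since $G'\le L'=L^z$, Lemma 3.2 computes $\mathrm{Con}_{Uz}(G,G')$. Its elements taking $\Delta$ to $\Delta'$ are exactly those in $J_2z=\mathcal C_2$. They form $\mathrm{Con}_X(G,G')$, and we find them by (A1), using the action on parts.

Finally, $J/G_\Delta$ embeds in $N_U(G)/G$, which is soluble by Lemma 3.2. ∎

## 5. Irreducible linear groups

For linear groups $G\le\mathrm{GL}(V)$ and $G'\le\mathrm{GL}(V')$ over $\mathbb F_p$, let $\mathrm{Lin}(G,G')$ be the set of linear maps in $\mathrm{Con}(G,G')$. We treat these groups as permutation groups on the vectors.

**Proposition 5.1.** *If $G$ and $G'$ are irreducible and $|V|=|V'|=n$, then $\mathrm{Lin}(G,G')$ can be computed in time $n^{O(1)}$.*

The rest of this section proves the proposition. Note that $\mathrm{Lin}(G,G')$ contains at most $cn$ cosets of $G$, by (B1) applied to the primitive group $V\rtimes G$.

### 5.1. Three characteristic subgroups

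Compute $F=F(G)$ and $E=E(G)$. Start with $A=1$ and repeat the following, where $C=C_F(A)$ is recomputed each time.

1. If $Z(C)>A$, replace $A$ by $Z(C)$.
2. Otherwise, if $C$ has nilpotency class $e\ge3$, replace $A$ by $A\gamma_{e-1}(C)$, where $\gamma_i$ denotes the lower central series.
3. Otherwise stop.

In step 2, the group $\gamma_{e-1}(C)$ is abelian because $2(e-1)>e$. It centralises $A$, and it is not contained in $A=Z(C)$. So $A$ remains abelian and grows at each step, and the process stops within $\log|G|$ steps. At the end,
$$C=C_F(A),\qquad [C,C]\le Z(C)=A. \tag{1}$$

Construct $A',C',E'$ from $G'$ in the same way. No choices were made, so every isomorphism $G\to G'$ maps $A,C,E$ to $A',C',E'$. In particular, these subgroups are characteristic.

We may assume that corresponding subgroups have the same order, and that $E$ and $E'$ have the same number of components. We may also assume that $V$ and $V'$ have the same number of homogeneous components for $A$ and $A'$, and likewise for $E$ and $E'$. If any of this fails, the answer is empty.

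The homogeneous components can be found in time $n^{O(1)}$. The irreducible submodules are the minimal ones among the fewer than $n$ nonzero cyclic submodules. An isomorphism between two of them is determined by the image of one nonzero vector.

### 5.2. The case where $V$ is not homogeneous for $A$, or not homogeneous for $E$

Choose one of $A,E$ for which $V$ is not homogeneous. Let $V=V_1\oplus\dots\oplus V_s$ be the decomposition into homogeneous components, and decompose $V'$ correspondingly. By Clifford's theorem, $G$ permutes the $V_i$ transitively, and the stabiliser of $V_1$ induces an irreducible group $P$ on $V_1$. We have $2\le s\le\log n$ and $|V_1|\le\sqrt n$.

The group $G$ acts faithfully on the disjoint union of the $V_i$. We use the notation of Section 4, with $\Sigma=\{V_1,\dots,V_s\}$ and $\Delta=V_1$.

Compute $\mathrm{Con}(\bar G,\bar G')$ by (A6), in time $2^{O(s)}=n^{O(1)}$. By (B1) it contains at most $c^s=n^{O(1)}$ cosets of $\bar G$. Choose representatives $a$ of these cosets with $V_1^a=V'_1$.

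Compute $\mathrm{Lin}(P,P')$ recursively, and choose representatives $b$ of the at most $c|V_1|$ cosets of $P$ in it. For each pair $(a,b)$, apply Proposition 4.1 with $R=\bar G_\Delta$.

Every map $x$ so obtained is linear on $V_1$. If $t\in G$ takes $V_1$ to $V_i$, then
$$x|_{V_i}=t^{-1}\,(x|_{V_1})\,t^x$$
is linear too, since $t^x\in G'$. So $x$ extends uniquely to an element of $\mathrm{Lin}(G,G')$.

Conversely, every element of $\mathrm{Lin}(G,G')$ maps homogeneous components to homogeneous components. After left multiplication by an element of $G$, it takes $V_1$ to $V_1'$, and is then obtained from some pair $(a,b)$.

This case therefore costs $n^{O(1)}$, plus a single recursive call on a space of size at most $\sqrt n$.

### 5.3. The case where $V$ is homogeneous for both $A$ and $E$

Since $A$ is abelian and $V$ is homogeneous for it, $A$ spans a field $\mathbb F_q$ inside $\mathrm{End}(V)$. So $A$ is cyclic of order less than $q$. Similarly $A'$ is cyclic. Write $n=q^m$.

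Let $G_1=C_G(A)$. Then $G/G_1$ embeds in $\mathrm{Aut}(\mathbb F_q)$, so it is cyclic. We have $F(G_1)=F\cap G_1=C$ and $E(G_1)=E$. Hence
$$M=CE$$
is the generalised Fitting subgroup of $G_1$. Its centraliser in $G_1$ is $Z(F(G_1))=A$; see [As, §31]. Since $A\le M$, we have $C_G(M)\le G_1$, and therefore
$$C_G(M)=Z(M)=A. \tag{2}$$
The same holds for $M'=C'E'$ in $G'$.

**(i) All isomorphisms $C\to C'$ can be listed in time $n^{O(1)}$.**

The group $C$ acts $\mathbb F_q$-linearly by conjugation on $\mathrm{End}_{\mathbb F_q}(V)$. By (1), each $g\in C$ is a common eigenvector for this action, with character $y\mapsto[g,y]\in\mathbb F_q^\times$. Since $Z(C)=A$, elements in different cosets of $A$ have different characters. A transversal of $A$ in $C$ is thus linearly independent, and $|C:A|\le m^2$.

So $|C|\le qm^2$, and we can greedily find a generating set of $C$ of size at most $1+2\log m$, starting from a generator of $A$. We try all images of these generators. Their number is at most
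$$(qm^2)^{1+2\log m}\le q^{(1+2\log m)^2}=q^{O(m)}=n^{O(1)}.$$

**(ii) The isomorphisms $E\to E'$ can be listed modulo inner automorphisms in time $n^{O(1)}$.**

Assume that $E\ne1$, and let $Q_1,\dots,Q_t$ be its components. An irreducible $E$-submodule of $V$ is faithful, by homogeneity, and is absolutely irreducible over its endomorphism field. After extending that field, it is a tensor product of nontrivial irreducible modules for the $Q_i$. Each factor has dimension at least 2 because $Q_i$ is perfect. Hence
$$2^t\le\dim_{\mathbb F_p}V\le\log n.$$

The simple group $T_i=Q_i/Z(Q_i)$ acts faithfully on the set of $Z(Q_i)$-orbits in $V$. Otherwise $Q_i$ would fix every such orbit. On each one it would centralise a transitive abelian group, and so induce an abelian group. This would make $Q_i$ abelian.

So each $T_i$ has an explicit faithful action of degree at most $n$, and the same holds for $E'$. By (A5) and (B2) we can list the isomorphisms $\theta$ from $E/Z(E)=\prod_i T_i$ to $E'/Z(E')$ modulo inner automorphisms. Their number is at most
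$$t!\,(3\log n)^t=2^{O((\log\log n)^2)}\le n^{O(1)}.$$

For each $\theta$, compute the group
$$Y=\{(g,g')\in E\times E' : (gZ(E))^\theta=g'Z(E')\}.$$
If $\theta$ lifts to an isomorphism $E\to E'$, then $Y$ is the product of the graph of that lift and the central subgroup $1\times Z(E')$. The graph is perfect, so it equals $[Y,Y]$. Thus there is at most one lift, and we find it by testing whether $[Y,Y]$ is the graph of an isomorphism. This proves (ii).

**(iii) Isomorphisms $M\to M'$.**

Test which pairs from (i) and (ii) define an isomorphism $M\to M'$, and let $\Phi$ be the resulting list. It has size $n^{O(1)}$. Every isomorphism $M\to M'$ taking $C,E$ to $C',E'$ lies in $\Phi$ after precomposition with conjugation by an element of $E$.

Apply this count with $G'=G$. By (2), $G/A$ acts faithfully on $M$, and it preserves $C$ and $E$. Therefore
$$|G:M|\le|G:AE|\le n^{O(1)}. \tag{3}$$

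**(iv) For $\varphi\in\Phi$, all homomorphisms $G\to G'$ extending $\varphi$ can be listed in time $n^{O(1)}$.**

Since $G/G_1$ is cyclic, we can find a chain
$$M=M_0<M_1<\dots<M_r=G_1\le M_{r+1}=G,\qquad M_j=\langle M_{j-1},g_j\rangle.$$
By (3), $r=O(\log n)$. Let $\Psi_j$ be the set of homomorphisms $M_j\to G'$ extending $\varphi$.

If $\psi\in\Psi_j$ and $g\in M_j$, then $g^\psi$ must induce the automorphism $y^\varphi\mapsto(y^g)^\varphi$ of $M'$. By (2), the elements of $G'$ that do so form a coset of $A'$, if there are any. Lemma 2.1 finds this coset. We can therefore obtain $\Psi_j$ from $\Psi_{j-1}$ by testing at most $|A'|\,|\Psi_{j-1}|$ candidates.

It remains to bound $|\Psi_j|$ for $j\le r$. In that range $M_j$ centralises $A=Z(M)$, so its image under any $\psi\in\Psi_j$ centralises $A'=Z(M')$. Hence, for $\psi_1,\psi_2\in\Psi_j$, the map
$$g\mapsto(g^{\psi_1})^{-1}g^{\psi_2}$$
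is a homomorphism $M_j\to A'$ that is trivial on $M$. As $A'$ is cyclic, there are at most $|M_j:M|$ such homomorphisms. By (3), $|\Psi_j|\le n^{O(1)}$. This proves (iv).

**(v) Linear maps.**

For each isomorphism $\psi:G\to G'$ found in (iv), list the linear bijections $x$ with $g^x=g^\psi$ for all $g\in G$. By irreducibility, such an $x$ is determined by the image of one nonzero vector. So there are fewer than $n$ candidates to test.

By (iii), the maps found meet every coset of $E$, and hence every coset of $G$, in $\mathrm{Lin}(G,G')$. This case therefore takes time $n^{O(1)}$, with no recursion.

Combining the two cases, the algorithm makes a single chain of $O(\log\log n)$ recursive calls, each with polynomial additional work. This proves Proposition 5.1. ∎

## 6. Primitive groups: proof of Theorem 1

We may assume that $n>1$ and that $G'$ is primitive. Compute the minimal normal subgroups of both groups, using (A4) and (B3). We may assume that the two socles are both abelian or both nonabelian.

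**Abelian socle.** Choose an origin in each domain, and identify the domains with the socles $V$ and $V'$. Then $G=V\rtimes G_0$ and $G'=V'\rtimes G'_0$, with $G_0$ and $G_0'$ irreducible. A conjugating map takes $V$ to $V'$, so it is linear if it preserves the origin. Hence
$$\mathrm{Con}(G,G')=G\cdot\mathrm{Lin}(G_0,G'_0),$$
and Proposition 5.1 applies.

**Nonabelian socle.** Fix a minimal normal subgroup $M=T_1\times\dots\times T_\ell\cong T^\ell$ of $G$. Let $m\ge5$ be the minimal faithful degree of $T$. By (B2) and (B3),
$$2^\ell\le n,\qquad|\mathrm{Out}(T)|^\ell\le m^{2\ell}\le n^4.$$

Consider each of the at most two minimal normal subgroups $M'=T'_1\times\dots\times T'_\ell$ of $G'$ that have $\ell$ simple factors. Let $\bar G,\bar G'\le S_\ell$ be the transitive groups induced on the factors of $M$ and $M'$. Proceed as follows.

1. List representatives $\sigma$ of the cosets of $\bar G$ in $\mathrm{Con}(\bar G,\bar G')$. By (A6) and (B1), this takes time $2^{O(\ell)}=n^{O(1)}$.
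2. For each $\sigma$, use (A5) to list, modulo inner automorphisms, the isomorphisms $\varphi:M\to M'$ taking each $T_i$ to $T'_{i^\sigma}$. There are at most $n^4$.
3. For each $\varphi$, list the bijections $\Omega\to\Omega'$ that induce it. Since $M$ is transitive, each is determined by the image of one point. Keep those that conjugate $G$ to $G'$.

Any $x\in\mathrm{Con}(G,G')$ takes $M$ to one of the groups $M'$. After left multiplication by an element of $G$, it induces a listed $\sigma$. After a further left multiplication by an element of $M$, it induces a listed $\varphi$. So the maps kept meet every coset of $G$ in $\mathrm{Con}(G,G')$. ∎

## 7. Transitive groups: proof of Theorem 2

Let $G$ be transitive and fix $\omega\in\Omega$. A *flag* of $G$ is a maximal chain of blocks
$$\mathcal F:\quad\Omega=\Delta_0\supsetneq\Delta_1\supsetneq\dots\supsetneq\Delta_h=\{\omega\}.$$
Let $\Theta_i$ be the set of $G$-translates of $\Delta_i$ contained in $\Delta_{i-1}$, and let $P_i$ be the group induced by $G_{\Delta_{i-1}}$ on $\Theta_i$. By maximality of the chain, each $P_i$ is primitive. Also $h\le\log n$ and $\prod_i|\Theta_i|=n$. So (B1) gives
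$$\prod_{i=1}^h|N(P_i):P_i|\le c^hn=n^{O(1)}. \tag{4}$$

**Lemma 7.1.** *The number $\mu(G)$ of flags is at most $f(n)=n^{(1+\log n)/2}$. They can be listed in time $\mu(G)n^{O(1)}$.*

*Proof.* This is clear for $n=1$. For $n>1$, the block $\Delta_{h-1}$ is the smallest block containing $\omega$ and some other point. So there are fewer than $n$ choices for it, and they can be found in polynomial time. The rest of the flag is an arbitrary flag of the action on the at most $n/2$ translates of $\Delta_{h-1}$. By induction, $\mu(G)\le nf(n/2)=f(n)$.

This recursion has depth at most $\log n$, and each of its branches ends in a different flag. This gives the time bound. ∎

We may assume that $G'$ is transitive. Let $\mathcal F'$ be a flag of $G'$ of the same length $h$, ending in $\{\omega'\}$. For a tuple $\mathbf b=(b_1,\dots,b_h)$ with $b_i\in\mathrm{Con}(P_i,P'_i)$, let
$$\mathcal C(\mathcal F,\mathcal F',\mathbf b)$$
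be the set of $x\in\mathrm{Con}(G,G')$ that take $\mathcal F$ to $\mathcal F'$ and, for each $i$, induce a map $\Theta_i\to\Theta'_i$ lying in $P_ib_i$.

**Lemma 7.2.** *The set $\mathcal C(\mathcal F,\mathcal F',\mathbf b)$ can be computed in polynomial time. It is empty or a coset of a group $J$ with $G_\omega\le J\le N(G)_\omega$ and $J/G_\omega$ soluble.*

*Proof.* We use induction on $h$. The case $h=0$ is trivial.

For $h\ge1$, let $\Delta=\Delta_{h-1}$, let $\Sigma$ be the set of its translates, and use the notation of Section 4. The group $P$ is then $P_h$. The blocks $\Delta_0,\dots,\Delta_{h-1}$ give a flag of $\bar G$ ending at the point $\Delta$, with associated primitive groups $P_1,\dots,P_{h-1}$. The same holds for $\bar G'$.

Apply the induction hypothesis to these flags and $(b_1,\dots,b_{h-1})$. If the result is empty, so is our set. Otherwise the result is a coset $Ra$, where $R$ and $a$ satisfy the hypotheses of Proposition 4.1.

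Apply that proposition with $b=b_h$. It returns the empty set or a coset of a group $J^*\le N(G)_\Delta$ with $J^*/G_\Delta$ soluble. The required set consists of the elements of this coset that take $\omega$ to $\omega'$. It is empty or a coset of $J=J^*_\omega$, and $J/G_\omega$ embeds in $J^*/G_\Delta$.

In total we make at most $h\le\log n$ calls to Proposition 4.1. ∎

*Proof of Theorem 2.* Fix one flag $\mathcal F'$ of $G'$. For each flag $\mathcal F$ of $G$ of the same length, compute the sets $\mathrm{Con}(P_i,P'_i)$ by Theorem 1. Let each $b_i$ range over representatives of the cosets of $P_i$ in $\mathrm{Con}(P_i,P'_i)$. By (4), this gives $n^{O(1)}$ tuples $\mathbf b$. For each, compute $\mathcal C(\mathcal F,\mathcal F',\mathbf b)$ by Lemma 7.2.

After left multiplication by an element of $G$, any $x\in\mathrm{Con}(G,G')$ takes $\omega$ to $\omega'$. It then takes some flag $\mathcal F$ to $\mathcal F'$, and conjugates each $P_i$ to $P_i'$. So it lies in one of the computed sets. These sets therefore determine $\mathrm{Con}(G,G')$, and the time bound follows from Lemma 7.1. ∎

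The construction also gives a subgroup that we need for intransitive groups.

**Corollary 7.3.** *For transitive $G$, one can compute in polynomial time a group $U$ with $G\le U\le N(G)$ such that $U/G$ is soluble and $|N(G):U|\le\mu(G)n^{O(1)}$.*

*Proof.* Find one flag $\mathcal F$, and put $J=\mathcal C(\mathcal F,\mathcal F,(1,\dots,1))$ and $U=GJ$. Then $U/G\cong J/G_\omega$ is soluble, and $|N(G):U|=|N(G)_\omega:J|$.

The stabiliser of $\mathcal F$ has index at most $\mu(G)$ in $N(G)_\omega$. The group $J$ is the kernel of the natural map from this stabiliser to $\prod_iN(P_i)/P_i$. Now apply (4). ∎

## 8. Several orbits: proof of Theorem 3

We may assume that $G'$ has the same orbit lengths as $G$. Let $G_1,\dots,G_k$ and $G'_1,\dots,G'_k$ be the groups induced on the orbits. Let $U_i$ be the group that Corollary 7.3 provides for $G_i$. Put
$$L=\prod_iG_i,\qquad L'=\prod_iG'_i,\qquad U=\prod_iU_i.$$
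Then $U/L$ is soluble, and $G$ is tight in $L$ by Lemma 3.1(a).

Every element of $\mathrm{Con}(G,G')$ lies in
$$\mathrm{Con}(L,L')=\bigcup_{\sigma\in S_k}\ \prod_{i=1}^k\mathrm{Con}(G_i,G'_{i^\sigma}).$$
Compute each $\mathrm{Con}(G_i,G'_j)$ by Theorem 2, and split it into cosets of $U_i$. This expresses $\mathrm{Con}(L,L')$ as an explicit union of at most
$$k!\prod_{i=1}^k|N(G_i):U_i|\le n^{O(k\log n)}$$
cosets $Uz$. For each of them $G'\le L'=L^z$, so Lemma 3.2 computes $\mathrm{Con}_{Uz}(G,G')$ in polynomial time. The union of the results is $\mathrm{Con}(G,G')$. ∎

## References

[As] M. Aschbacher, *Finite Group Theory*, 2nd ed., Cambridge University Press, 2000.

[Ba] L. Babai, Graph isomorphism in quasipolynomial time, *Proc. STOC 2016*, 684–697.

[BCQ] L. Babai, P. Codenotti and Y. Qiao, Polynomial-time isomorphism test for groups with no abelian normal subgroups, *Proc. ICALP 2012*, Part I, 51–62.

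[CR] M. S. Chang and C. M. Roney-Dougal, Primitive normalisers in quasipolynomial time, arXiv:2106.01886.

[DM] J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.

[GMP] R. M. Guralnick, A. Maróti and L. Pyber, Normalizers of primitive permutation groups, *Adv. Math.* 310 (2017), 1017–1063.

[He] H. A. Helfgott, Isomorphismes de graphes en temps quasi-polynomial, Séminaire Bourbaki 2016/2017, *Astérisque* 407 (2019).

[HJ] M. Hajiaghayi and M. JafariRaviz, Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions, arXiv:2611.01399.

[Ka1] W. M. Kantor, Sylow's theorem in polynomial time, *J. Comput. System Sci.* 30 (1985), 359–394.

[Ka2] W. M. Kantor, Finding Sylow normalizers in polynomial time, *J. Algorithms* 11 (1990), 523–563.

[KL] W. M. Kantor and E. M. Luks, Computing in quotient groups, *Proc. STOC 1990*, 524–534.

[KLM] W. M. Kantor, E. M. Luks and P. D. Mark, Sylow subgroups in parallel, *J. Algorithms* 31 (1999), 132–195.

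[LM] E. M. Luks and T. Miyazaki, Polynomial-time normalizers, *Discrete Math. Theor. Comput. Sci.* 13(4) (2011), 61–96.

[Lu1] E. M. Luks, Permutation groups and polynomial-time computation, in *Groups and Computation*, DIMACS Series 11, Amer. Math. Soc., 1993, 139–175.

[Lu2] E. M. Luks, Group isomorphism with fixed subnormal chains, arXiv:1511.00151.

[RS] C. M. Roney-Dougal and S. Siccha, Normalisers of primitive permutation groups in quasipolynomial time, *Bull. Lond. Math. Soc.* 52 (2020), 358–366.

[Se] Á. Seress, *Permutation Group Algorithms*, Cambridge University Press, 2003.

[Si] S. Siccha, Towards efficient normalizers of primitive groups, arXiv:2005.04979; and *Normalizers of primitive groups with non-regular socles in polynomial time*, PhD thesis, RWTH Aachen University.

[Wi] D. Wiebking, Normalizers and permutational isomorphisms in simply-exponential time, *Proc. SODA 2020*; arXiv:1904.10454.
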